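\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{On Orbifold Degenerations of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hacking and Prokhorov, every degeneration of the projective plane with quotient singularities is a deformation of a weighted projective plane. We show that the corresponding statement for $\PP_n$ fails for every $n \ge 3$, and that for every $n \ge 4$ it fails even if all toric varieties are admitted.
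\end{abstract}

\maketitle

\section{Introduction}

This note decides whether the Hacking--Prokhorov theorem on degenerations of $\PP_2$ extends to projective spaces of higher dimension; see Theorem~\ref{thm:main}. We work over $\CC$, and toric varieties are normal. Consider a flat projective family $\cX \to T$ over a smooth pointed curve $(T,0)$, with normal central fiber $X_0$ and all other fibers isomorphic to a normal variety $X$. We call $X_0$ a \emph{degeneration} of $X$, and $X$ a \emph{deformation} of $X_0$. An \emph{orbifold degeneration} is one with at most quotient singularities.

The orbifold degenerations of the plane are governed by the \emph{Markov triples}, the positive integer solutions of
\[
a^2+b^2+c^2 = 3abc.
\]
Refining work of Manetti~\cite{Ma}, Hacking and Prokhorov showed that they are the weighted projective planes $\PP(a^2,b^2,c^2)$ and their $\QQ$-Gorenstein deformations~\cite[Corollary~1.2]{HaPro}. Moraga and Z\'u\~niga proved that, outside a bounded family, every Fano orbifold degeneration of a smooth del Pezzo surface admits a toric degeneration~\cite[Theorem~1.3]{MoZu}.

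Much less is known in higher dimension. The degenerations of $\PP_3$ with canonical singularities are classified in~\cite{AsDeLi,HoPe}. With the Hacking--Prokhorov theorem as motivation, DeVleming, Li and Torres~\cite{DeLiTo} study the weighted projective spaces that deform to $\PP_n$ and construct infinitely many in each dimension; see also~\cite{ChLe} for $n=3$. This raises the question whether weighted projective spaces, or at least toric varieties, account for all orbifold degenerations of $\PP_n$ as they do for $n=2$.

Our answer uses two series of $n$-dimensional hypersurfaces. Exponents in a list of weights indicate repetition:
\begin{align*}
Z_n &:= V\bigl(T_1^3 - T_2T_3T_4\bigr)
 \subseteq \PP\bigl(1,1,1,1,3,1^{n-3}\bigr), && n \ge 3,\\
X_n &:= V\bigl(T_5^2 - T_1T_2T_3^3 - T_1T_2T_4^3\bigr)
 \subseteq \PP\bigl(1,1,2,2,4,8,2^{n-4}\bigr), && n \ge 4.
\end{align*}
The variety $Z_n$ is toric, and $X_n$ carries an effective action of a torus of dimension $n-1$.

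\begin{thm}\label{thm:main}
The varieties $Z_n$ and $X_n$ are orbifold degenerations of $\PP_n$. Moreover:
\begin{enumerate}
\item[(i)] $Z_n$ is not a deformation of a weighted projective space.
\item[(ii)] $X_n$ is not a deformation of a toric variety.
\end{enumerate}
In particular, all orbifold degenerations of $\PP_n$ are deformations of weighted projective spaces if and only if $n \le 2$.
\end{thm}

All families constructed here are $\QQ$-Gorenstein, whereas (i) and (ii) exclude arbitrary flat projective families. The second result shows that, unlike for del Pezzo surfaces, the exceptions cannot be confined to a bounded family. It involves the Markov triples $(2,b,c)$, which form the infinite branch
\[
(2,1,5), \quad (2,5,29), \quad (2,29,169), \quad \dots,
\qquad (b,c) \mapsto (c,6c-b).
\]

\begin{thm}\label{thm:unbounded}
Let $n \ge 6$. For every Markov triple $(2,b,c)$ there is an orbifold degeneration $X_n(b,c)$ of $\PP_n$ which is not a deformation of a toric variety and has Gorenstein index at least $c/(n+1)$.
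\end{thm}

The local groups of an orbifold degeneration of $\PP_2$ are cyclic. The third result shows that in higher dimension they can be far from abelian.

\begin{thm}\label{thm:universal}
Let $G \subseteq \GL(V)$ be a finite group such that $\CC[V]^G$ is a complete intersection. Then some orbifold degeneration of some $\PP_n$ has an open subset isomorphic to $V/G \times U$ with a smooth variety $U$. In particular, every Du Val singularity occurs as a transversal singularity in codimension two.
\end{thm}

The proofs are elementary. Our families come from iterating the classical degeneration to a cone, in the form used by Mori~\cite[Example~4.3]{Mo}; cone constructions are also central in~\cite{DeLiTo}. The vertex of such a cone is usually not a quotient singularity. We avoid this by choosing the equations so that the whole homogeneous coordinate ring is a ring of invariants of a finite group.

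Two cases are not settled here. We do not know whether every orbifold degeneration of $\PP_3$ is a deformation of a toric variety, nor whether an analogue of Theorem~\ref{thm:unbounded} holds for $n=4,5$.

\section{Families of graded algebras}

We describe how to obtain orbifold degenerations of $\PP_n$ from graded algebras. All our examples arise from Construction~\ref{constr:family}, and Proposition~\ref{prop:family} collects their properties.

\begin{defi}
A positively $\ZZ$-graded algebra $A$ is a \emph{ring of invariants} if $A \cong \CC[V]^G$, where the variables of the polynomial ring $\CC[V]$ have positive rational degrees and $G \subseteq \GL(V)$ is a finite group preserving the degrees.
\end{defi}

\begin{rem}\label{rem:invariants}
A ring of invariants is a normal domain, and a tensor product of rings of invariants is again one. After clearing denominators, the degrees define an action of $\CC^*$ on $V$, and
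\[
\Proj \CC[V]^G = (V \setminus \{0\})/(\CC^* \times G).
\]
The stabilizers are finite. Hence $\Proj \CC[V]^G$ has at most quotient singularities.
\end{rem}

\begin{rem}\label{rem:blocks}
For $d \ge 1$, give all variables degree one and set
\[
B_d := \CC[x_0,\dots,x_d]/\langle x_0^d - x_1 \cdots x_d \rangle.
\]
This is a ring of invariants. Indeed, write $\mu_d$ for the group of $d$-th roots of unity, and let $\{\zeta \in \mu_d^d;\ \zeta_1 \cdots \zeta_d = 1\}$ act diagonally on $\CC[w_1,\dots,w_d]$. A monomial is invariant if and only if its exponents are congruent to each other modulo $d$. Thus $x_0 \mapsto w_1 \cdots w_d$, $x_i \mapsto w_i^d$ identifies $B_d$ with the invariants.
\end{rem}

From now on, $T$ is a smooth affine curve and $t \in \cO(T)$ vanishes only at $0$, to order one. We shrink $T$ around $0$ when needed. A \emph{graded family} is a finitely generated graded $\cO(T)$-algebra $\cB =\bigoplus_{j\ge0}\cB_j$ with $\cB_0 = \cO(T)$ and all $\cB_j$ locally free. Its fiber over $\tau \in T$ is denoted by $\cB(\tau)$.

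\begin{constr}[degenerations of projective space]\label{constr:family}
The input consists of the following data.
\begin{enumerate}
\item[(a)] A positively graded polynomial ring $P = \CC[x_1,\dots,x_m,y_1,\dots,y_l]$ with $\deg x_i = 1$, and a homogeneous regular sequence $g_1,\dots,g_l,f_1,\dots,f_r$ in $P$ such that
\[
g_i \in \CC[x_1,\dots,x_m], \qquad \deg g_i = \deg y_i,
\]
and $R := P/\langle g_1,\dots,g_l,f_1,\dots,f_r\rangle$ is a ring of invariants.
\item[(b)] A graded family $\cB$ with homogeneous elements $z_1,\dots,z_r$, where $\deg z_j = \deg f_j$. We require that $B := \cB(0)$ is a ring of invariants and that, for $\tau \ne 0$, the fiber $\cB(\tau)$ is a polynomial ring in $z_1,\dots,z_r$ and $k$ further variables of degree one.
\end{enumerate}
Set $n := m+k-1$ and
\begin{gather*}
\cA := (P \otimes \cB)/\langle g_i - ty_i,\ f_j - tz_j;\ 1 \le i \le l,\ 1 \le j \le r \rangle,\\
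\cX := \Proj \cA, \qquad X := \Proj (R \otimes B).
\end{gather*}
In (b) one may always take the \emph{constant family} $\cO(T)[z_1,\dots,z_r,u_1,\dots,u_k]$.
\end{constr}

\begin{prop}\label{prop:family}
The family $\cX \to T$ is flat and $\QQ$-Gorenstein, and it exhibits $X$ as an orbifold degeneration of $\PP_n$. Moreover, suppose that a point of $\Spec (R \otimes B)$ has stabilizer $\mu_c \subseteq \CC^*$. Then the Gorenstein index $\iota$ of $X$ satisfies $c \mid (n+1)\iota$.
\end{prop}

\begin{proof}
Over $\tau \ne 0$, the equations eliminate first the $y_i$ and then the $z_j$. So they form a regular sequence, and $\cA(\tau)$ is a polynomial ring in $m+k$ variables of degree one. Over $0$, they form a regular sequence by (a), and $\cA(0) = R \otimes B =: A$.

In each degree, the Koszul complex of the equations is therefore a finite complex of vector bundles on $T$ whose fibers have homology only in the last term. Thus all $\cA_j$ are locally free, and $\cX \to T$ is flat with fibers $\PP_n$ outside $0$. By Remark~\ref{rem:invariants}, the central fiber $X$ is a normal variety with at most quotient singularities. In particular, $\cX$ is normal.

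Choose $h \in \cA_1$ nonzero in every fiber, and let $\cH \subseteq \cX$ be the closure of the family of hyperplanes $h=0$ over $T \setminus \{0\}$. For $e$ sufficiently divisible, $h^e$ is a section of the invertible sheaf $\cO_{\cX}(e)$ with divisor $e\cH$. Hence $\cH$ is $\QQ$-Cartier. The divisor $K_{\cX} + (n+1)\cH$ is trivial on the generic fiber, and $X$ is a principal prime divisor. After shrinking $T$, we get $K_{\cX} \sim -(n+1)\cH$, so the family is $\QQ$-Gorenstein. As $\cX$ is smooth along the smooth locus of $X$, adjunction gives
\[
K_X \sim -(n+1)H, \qquad H := \cH|_X .
\]

Now let $\hat x \in \Spec A$ have stabilizer $\mu_c$, and let $x \in X$ be its image. For $j := (n+1)\iota$, the divisor $jH$ has a local equation $\varphi$ at $x$. Then $h^{je}/\varphi^e$ generates $\cO_X(je)$ near $x$. By normality, $h^j/\varphi$ is a homogeneous function of degree $j$ on $\Spec A$ which is regular and nonzero at $\hat x$. Consequently, $c \mid j$.
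\end{proof}

\section{Deformations of toric varieties}

We record two properties that survive deformation, one for weighted projective spaces and one for all toric varieties. Both are verified on general linear sections. For a family $\cX \to T$ with fibers $X_\tau$, we fix an embedding $\cX \subseteq \PP_N \times T$. We also fix a sequence of points $\tau_i \ne 0$ converging to $0$ in the complex topology. A very general linear subspace of $\PP_N$ is general with respect to $X_0$ and all the $X_{\tau_i}$ simultaneously.

\begin{prop}\label{prop:pi1}
Let $X$ be a deformation of a weighted projective space. Then the smooth locus $X^{\rm sm}$ is simply connected.
\end{prop}

\begin{proof}
Consider a family with central fiber a weighted projective space $X_0$ and other fibers $X$. Then $X_0^{\rm sm}$ is simply connected. Indeed, for well-formed weights, a dense open subset of $X_0^{\rm sm}$ is the quotient by a free $\CC^*$-action of an open subset of $\CC^{n+1}$ whose complement has codimension at least two.

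Let $C_\tau \subseteq X_\tau$ be cut out by a very general linear subspace of codimension $n-1$, where $n = \dim X$. Then $C_0$ is a smooth curve contained in $X_0^{\rm sm}$. Choose finitely many loops generating $\pi_1(C_0)$, and null-homotopies for them in $X_0^{\rm sm}$. Together with $C_0$, these lie in a compact subset of $X_0^{\rm sm}$.

Near this subset, $\cX \to T$ is a submersion, and so is its restriction to the family of curves. Lifting vector fields from $T$, we embed a neighborhood of the subset into $X_\tau^{\rm sm}$ for $\tau$ close to $0$, such that $C_0$ is mapped diffeomorphically onto $C_\tau$. Hence
\[
\pi_1(C_\tau) \to \pi_1(X_\tau^{\rm sm})
\]
is the trivial homomorphism. On the other hand, by the Lefschetz theorem, the fundamental group of a general linear curve section of a smooth connected quasiprojective variety maps onto that of the variety~\cite[Part~II, Section~1.2]{GoMa}. Taking $\tau = \tau_i$ with $i$ large gives the assertion.
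\end{proof}

Denote by $D_4 := V(\eta^2 - s_1^3 - s_2^3) \subseteq \CC^3$ the Du Val surface of this type. It is the quotient of $\CC^2$ by the quaternion group $Q_8$. Its local fundamental group at the origin is $Q_8$, so the origin is not a cyclic quotient singularity.

\begin{prop}\label{prop:d4}
Let $X$ be a normal projective variety having a nonempty open subset isomorphic to $D_4 \times U$ with $U$ smooth. Then $X$ is not a deformation of a toric variety.
\end{prop}

\begin{proof}
Suppose that there is a family with toric central fiber $X_0$ and other fibers $X$. Let $S_\tau \subseteq X_\tau$ be cut out by a very general linear subspace of codimension $n-2$, where $n = \dim X$. Near $0$, the $S_\tau$ form a flat projective family of surfaces.

The linear subspace misses all torus orbits of $X_0$ of codimension at least three and is transversal to the others. Along an orbit of codimension two, $X_0$ is the product of an affine toric surface and a torus. By transversality, the linear equations can be solved locally for the coordinates of the torus factor. Thus $S_0$ has at most cyclic quotient singularities.

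By a theorem of Koll\'ar and Shepherd-Barron, every small deformation of a two-dimensional cyclic quotient singularity has at most cyclic quotient singularities~\cite[Corollary~7.15]{KoSB}. Hence $S_\tau$ has at most cyclic quotient singularities for $\tau$ close to $0$.

However, the linear subspace meets the $(n-2)$-dimensional subvariety $\{0\} \times U$ of each $X_{\tau_i}$, and does so transversally. Solving for local coordinates of $U$, we see that $S_{\tau_i}$ has a singularity of type $D_4$. This is a contradiction.
\end{proof}

\section{Input data for the construction}

In this section we provide the two less obvious inputs for Construction~\ref{constr:family}. The first is a complete intersection with a singular stratum of type $D_4$. The second is a graded family attached to a Markov triple $(2,b,c)$.

\begin{prop}\label{prop:ring}
Give $x_0,x_1,x_2,s_1,s_2$ degree one and $y$ degree two. Then
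\[
R_0 := \CC[x_0,x_1,x_2,s_1,s_2,y]\big/\bigl\langle x_0^2 - x_1x_2,\ y^2 - x_0(s_1^3+s_2^3) \bigr\rangle
\]
is a complete intersection and a ring of invariants.
\end{prop}

\begin{proof}
The two equations are monic in $x_0$ and $y$, respectively. So they form a regular sequence, and $R_0$ is a free $\CC[s_1,s_2,x_1,x_2]$-module with basis $1,\ y,\ x_0,\ x_0y$.

The invariants of $Q_8 \subseteq \SL_2(\CC)$ are generated by two quartics $s_1,s_2$ and a sextic $\eta$, which can be chosen such that
\[
D := \CC[v_1,v_2]^{Q_8} = \CC[s_1,s_2,\eta]/\langle \eta^2 - s_1^3 - s_2^3 \rangle .
\]
Let $\Gamma := \mu_4 \cdot Q_8 \subseteq \GL_2(\CC)$. The determinant maps $\Gamma$ onto $\mu_2$ with kernel $Q_8$. An element $\gamma \in \Gamma$ fixes $s_1,s_2$ and multiplies $\eta$ by $\det \gamma$. Consider the group
\[
G := \bigl\{ (\gamma,\alpha,\beta) \in \Gamma \times \mu_4 \times \mu_4;\ \alpha\beta \det \gamma = 1 \bigr\} \subseteq \SL_4(\CC).
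\]
It acts on $\CC[v_1,v_2,p,q]$, where all four variables get degree $1/4$. The invariants are $D[p,q]^{K}$, where $K := G/Q_8$ is generated by
\[
(p,q,\eta) \mapsto (\sqrt{-1}\,p,\,-\sqrt{-1}\,q,\,\eta),
\qquad
(p,q,\eta) \mapsto (-p,\,q,\,-\eta).
\]

The monomials $p^iq^j\eta^\varepsilon$ with $\varepsilon \in \{0,1\}$ form a basis of $D[p,q]$ over $\CC[s_1,s_2]$. Such a monomial is $K$-invariant if and only if
\[
i \equiv j \pmod 4, \qquad i \equiv \varepsilon \pmod 2 .
\]
Consequently, $D[p,q]^K$ is free over $\CC[s_1,s_2,p^4,q^4]$ with basis $1,\ pq\eta,\ p^2q^2,\ p^3q^3\eta$. The assignment
\[
s_i \mapsto s_i, \qquad x_1 \mapsto p^4, \qquad x_2 \mapsto q^4, \qquad x_0 \mapsto p^2q^2, \qquad y \mapsto pq\eta
\]
respects the relations and the degrees, and it sends basis to basis. Hence it is an isomorphism $R_0 \to \CC[v_1,v_2,p,q]^G$.
\end{proof}

Let $(2,b,c)$ be a Markov triple. Then $2,b,c$ are pairwise coprime and $4+b^2+c^2 = 6bc$. Set
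\[
B(b,c) := \bigoplus_{j \ge 0} H^0\bigl(\PP(4,b^2,c^2), \cO(jbc)\bigr).
\]
This is the ring of invariants of $\mu_{bc}$ acting on $\CC[T_1,T_2,T_3]$ with weights $4,b^2,c^2$. The degrees of the variables are these weights divided by $bc$.

\begin{prop}\label{prop:markov}
There are a graded family $\cB$ with $\cB(0) = B(b,c)$ and an element $z \in \cB_4$ such that, for $\tau \ne 0$, the fiber $\cB(\tau)$ is a polynomial ring in $z$ and two variables of degree one. Moreover, $\Spec B(b,c)$ has a point with stabilizer $\mu_c \subseteq \CC^*$.
\end{prop}

\begin{proof}
We use two facts on $S_0 := \PP(4,b^2,c^2)$ from~\cite[Proposition~3.1 and Theorem~4.1]{HaPro}. Each singularity of $S_0$ admits a $\QQ$-Gorenstein smoothing, and any collection of deformations of the singularities is induced by a deformation of $S_0$. Hence there is a projective $\QQ$-Gorenstein family $\cS \to T$ with central fiber $S_0$ which keeps the singularity $\frac14(1,1)$ and smooths the others.

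For $\tau \ne 0$, the fiber $S_\tau$ is a log del Pezzo surface of degree $9$ whose only singularity is $\frac14(1,1)$. Its minimal resolution is a rational surface with $K^2 = 8$ containing a $(-4)$-curve, hence the fourth Hirzebruch surface. Thus $S_\tau \cong \PP(1,1,4)$.

After a finite base change and shrinking $T$, there is a Weil divisor $\cL$ on $\cS$ which restricts to the class $\cO(1)$ on each $S_\tau$ with $\tau \ne 0$ and satisfies $6\cL \sim -K_{\cS}$. In particular, $\cL$ is $\QQ$-Cartier and relatively ample. The divisor class group of $S_0$ is $\ZZ$ and $-K_{S_0}$ has degree $6bc$, so $\cL$ restricts to the class $\cO(bc)$ on $S_0$.

By inversion of adjunction, $\cS$ is log terminal~\cite[Theorem~5.50]{KoMo}. On a log terminal variety, the sheaf of a $\QQ$-Cartier Weil divisor is Cohen--Macaulay~\cite[Corollary~5.25]{KoMo}. Therefore $\cO_{\cS}(j\cL)$ restricts to a reflexive sheaf on every fiber, namely to $\cO(jbc)$ on $S_0$ and to $\cO(j)$ on the others. These sheaves have vanishing $H^1$. By cohomology and base change,
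\[
\cB := \bigoplus_{j \ge 0} H^0\bigl(\cS,\cO_{\cS}(j\cL)\bigr)
\]
is a graded family with central fiber $B(b,c)$, whose other fibers are polynomial rings with weights $1,1,4$. Choose $z \in \cB_4$ restricting to a variable of degree four in one of these fibers. Then it does so in all but finitely many of them, and we remove the exceptional points $\tau \ne 0$ from $T$.

Finally, consider the image of $(0,0,1) \in \CC^3$ in $\Spec B(b,c)$. Since $\gcd(b,c) = 1$, the monomials of $B(b,c)$ not vanishing there are the powers of $T_3^b$. The degree of $T_3^b$ is $c$, so the stabilizer is $\mu_c$.
\end{proof}

\section{Proof of the main results}

We now apply Construction~\ref{constr:family} to the data just obtained. One observation is used twice. For any ring of invariants $B$, the chart $x_0 \ne 0$ of $\Proj(R_0 \otimes B)$ is given by setting $x_0 = 1$. It is therefore isomorphic to
\begin{equation}\label{eq:chart}
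D_4 \times \CC^* \times \Spec B .
\end{equation}
By Proposition~\ref{prop:d4}, the variety $\Proj(R_0 \otimes B)$ is never a deformation of a toric variety.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat $Z_n$. In Construction~\ref{constr:family}, take
\[
P = \CC[x_0,x_1,x_2,x_3], \qquad l = 0, \qquad f_1 = x_0^3 - x_1x_2x_3,
\]
and the constant family with $k = n-3$. Then $R = B_3$ is a ring of invariants by Remark~\ref{rem:blocks}, and the output is $Z_n$. So $Z_n$ is an orbifold degeneration of $\PP_n$ by Proposition~\ref{prop:family}.

For the prime divisors $E_i := V(x_0,x_i) \subseteq Z_n$ we have
\[
\operatorname{div}(x_1/x_2) = 3E_1 - 3E_2 .
\]
The function field of $Z_n$ is generated by the algebraically independent functions $x_0/x_2$, $x_1/x_2$, $z_1/x_2^3$ and $u_i/x_2$. In particular, $x_1/x_2$ is not a cube. Adjoining a cube root of it gives a connected \'etale covering of $Z_n^{\rm sm}$ of degree three. Now Proposition~\ref{prop:pi1} yields~(i).

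For $X_n$, take $P = \CC[x_0,x_1,x_2,s_1,s_2,y]$ with
\[
g_1 = x_0^2 - x_1x_2, \qquad f_1 = y^2 - x_0(s_1^3+s_2^3),
\]
and the constant family with $k = n-4$. Then $R = R_0$, and Propositions~\ref{prop:ring} and~\ref{prop:family} show that $\Proj R_0[z_1,u_1,\dots,u_{n-4}]$ is an orbifold degeneration of $\PP_n$. The substitution
\begin{gather*}
x_0 = T_1T_2, \quad x_1 = T_1^2, \quad x_2 = T_2^2, \quad s_1 = T_3, \quad s_2 = T_4,\\
y = T_5, \quad z_1 = T_6, \quad u_i = T_{6+i}
\end{gather*}
identifies $R_0[z_1,u_1,\dots,u_{n-4}]$ with the even part of the homogeneous coordinate ring of $X_n$. So this degeneration is $X_n$, and~(ii) follows from~\eqref{eq:chart}.

The last assertion follows from (i) for $n \ge 3$. For $n = 2$ it is~\cite[Corollary~1.2]{HaPro}, and for $n=1$ the only normal degeneration is $\PP_1$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Take $P$, $g_1$, $f_1$ as for $X_n$. As graded family, take the one from Proposition~\ref{prop:markov} with $n-6$ further variables of degree one adjoined, and set $z_1 := z$. Then $k = n-4$, and the output of Construction~\ref{constr:family} is
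\[
X_n(b,c) := \Proj\bigl( R_0 \otimes B(b,c) \otimes \CC[u_1,\dots,u_{n-6}] \bigr).
\]
By Proposition~\ref{prop:family}, this is an orbifold degeneration of $\PP_n$. By~\eqref{eq:chart}, it is not a deformation of a toric variety.

Consider the point of the affine cone whose component in $\Spec B(b,c)$ is the point from Proposition~\ref{prop:markov} and whose other components are zero. Its stabilizer is $\mu_c$. Hence the Gorenstein index $\iota$ of $X_n(b,c)$ satisfies $c \mid (n+1)\iota$, again by Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write
\[
\CC[V]^G = \CC[y_1,\dots,y_l]/\langle f_1,\dots,f_r \rangle
\]
with a homogeneous regular sequence $f_1,\dots,f_r$, and set $d_i := \deg y_i$. For each $i$, adjoin new variables $x_{i0},\dots,x_{id_i}$ of degree one and set
\[
g_i := x_{i0}^{d_i} - x_{i1} \cdots x_{id_i}.
\]
The $g_i$ involve pairwise disjoint sets of variables, none of which occurs in the $f_j$. So $g_1,\dots,g_l,f_1,\dots,f_r$ is a regular sequence, and
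\[
R = \CC[V]^G \otimes B_{d_1} \otimes \dots \otimes B_{d_l}.
\]
This is a ring of invariants by Remarks~\ref{rem:invariants} and~\ref{rem:blocks}. Construction~\ref{constr:family}, applied with the constant family and $k=0$, gives an orbifold degeneration $\Proj R[z_1,\dots,z_r]$ of $\PP_n$, where $n + 1 = d_1 + \dots + d_l + l$.

On the open subset where all $x_{ij}$ are nonzero, we may set $x_{10} = 1$. This subset is isomorphic to
\[
V/G \times (\CC^*)^{d_1 + \dots + d_l - 1} \times \CC^r .
\]
The statement on Du Val singularities follows, since the invariant ring of a finite subgroup of $\SL_2(\CC)$ is a hypersurface.
\end{proof}

\begin{rem}
Theorem~\ref{thm:universal} applies to the alternating group $A_m$ in its permutation representation, whose invariant ring is a hypersurface. This group contains no reflections, and every finite group embeds into some $A_m$. Thus every finite group is a subgroup of the local group at some point of an orbifold degeneration of a projective space.
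\end{rem}

\end{document}
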